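\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{distribution}{Distribution}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Query}{\mathtt{Query}}
\newcommand{\Insert}{\mathtt{Insert}}
\newcommand{\Delete}{\mathtt{Delete}}
\newcommand{\Cst}{C_{\mathrm{st}}}
\newcommand{\Cend}{C_{\mathrm{end}}}

\title{A Short Proof of the Tight Cell-Probe Lower Bound\\ for Dynamic Succinct Dictionaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic dictionary stores up to $n$ keys from a universe $[U]$ and supports insertions, deletions and membership queries. For $U=n^{1+\Theta(1)}$ and $k\le\log^* n$, the optimal time per operation with
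\[
  \log\binom{U}{n}+O(n\log^{(k)}n)
\]
bits of memory is $\Theta(k)$. The lower bound was proved in the cell-probe model by Li, Liang, Yu and Zhou, through two nested communication games.

In this paper, we give a short, self-contained proof of that lower bound. By the Cauchy--Schwarz inequality, two random insertion orders lead to the same memory state with a fair probability. If the dictionary is fast, the two executions can then be spliced into an impossibly short description of the keys. The proof uses only elementary counting. It applies to every $U\ge n^{1+\Omega(1)}$, and it shows that the bound holds with probability $1-2^{-\Omega(n)}$ on the hard distribution.
\end{abstract}

\section{Introduction}\label{sec:intro}

A dynamic dictionary represents a set of at most $n$ keys from $[U]$. Keys can be inserted and deleted, and a query asks whether a given key is present. Any such structure needs $\log\binom Un$ bits. If it uses $\log\binom Un+R$ bits, then $R$ is its \emph{redundancy} and $R/n$ is its number of \emph{wasted bits per key}.

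Textbook hash tables take constant expected time and waste $\Theta(\log U)$ bits per key. A long line of work, including \cite{RR03,ANS10}, reduced this waste. For polynomial universes, Bender, Farach-Colton, Kuszmaul, Kuszmaul and Liu~\cite{BFKKL22} achieved $O(k)$ time with $O(\log^{(k)}n)$ wasted bits per key for each $k\le\log^*n$, where $\log^{(k)}$ is the $k$-fold iterated logarithm. Li, Liang, Yu and Zhou~\cite{LLYZ23} showed that no data structure does better, even in the cell-probe model~\cite{Yao81}, which charges only for reading or writing (\emph{probing}) a $w$-bit memory cell.

\begin{theorem}[\cite{LLYZ23}]\label{thm:main}
Let $U=n^{1+\Theta(1)}$, $w=\Theta(\log U)$ and $1\le k\le\log^*n$. If a dynamic dictionary with capacity $n$ and universe $[U]$ wastes $O(\log^{(k)}n)$ bits per key, then at least one of insertion, deletion and query takes $\Omega(k)$ cell-probes in expectation.
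\end{theorem}

The original proof charges probes to the nodes of a tree over the operation sequence, and bounds the charge of a node with two communication games. In the \emph{outer game}, the order of the insertions is transmitted round by round, while the receiver filters candidate sets by testing them. The \emph{inner game} shows that few wrong candidates pass the tests.

Two later papers revisit this argument. D'Ambrosio~\cite{DAm26} repairs a conditioning step in the inner game, and carries both games over to large universes with $R<n$. Domingues~\cite{Dom26} adapts the technique to prove the $\Omega(k)$ bound for all $U\ge n^2$, with a simplification for $R=\Omega(n)$ that also avoids the conditioning issue.

In this paper, we prove Theorem~\ref{thm:main} \emph{without ever recovering the order of the insertions}. We run the dictionary twice, on the same keys in two independent orders, and estimate the probability that the two runs end in the same state. Compared with the two-game argument as given in \cite{LLYZ23,DAm26}, this has three effects.
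\begin{itemize}
\item The outer game disappears, together with its rounds, tests and message-length analysis. One application of Cauchy--Schwarz and one union bound take its place.
\item In the remaining encoding step both orders are \emph{fixed}, and the keys are independent uniform strings. The analysis amounts to counting the strings that were not written down.
\item We never bound the number of cells that a run probes. So there is no separate case for slow runs, and no entropy or expectation is conditioned on a rare event.
\end{itemize}
What we prove (Theorem~\ref{thm:dist}) covers the universe sizes of both \cite{LLYZ23} and \cite{Dom26}, applies to amortized time, and holds with overwhelming probability.

Several ingredients are borrowed. The charging scheme is the information transfer tree of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}. From \cite{LLYZ23} we take the tower-like degrees of the tree, the query--delete--insert pattern, the distinction between similar and dissimilar insertions, and the observation that a key set has few memory states on average. Our Splicing Lemma is a stripped-down form of their inner game: mixing two memory states and finding deleted keys by trial queries are their ideas. They also note that marking every cell is affordable in this range of $R$. Our contribution is the collision argument and the shorter encoding that it permits.

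\section{Technical Overview}\label{sec:overview}

This section is informal, and the proof does not depend on it. Let $R=O(n)$. Each key carries $v\approx\log(U/n)$ random bits, and the memory has $nv+O(n)$ bits. Consider a window of $m$ steps, each of which queries an old key, deletes it, and inserts a new key. Cut the window into $\lambda$ segments of $s$ steps. We want to show that $\Omega(m)$ probes return to a cell used in an earlier segment, provided that
\[
  m\log\lambda\gg n\qquad\text{and}\qquad sv\gg n .
\]
These conditions leave room for $\Omega(\log^*n)$ nested scales, and each scale then accounts for $\Omega(n)$ separate probes. To see the idea, suppose that \emph{no} cell is ever probed in two segments.

\paragraph{Two orders collide.}
There are roughly $\lambda^m$ ways to distribute the $m$ new keys among the segments. All of them produce the same final key set, which typically has only $2^{O(n)}$ memory states. As $m\log\lambda\gg n$, two very different orders $\sigma$ and $\tau$ must lead from the common starting state to a common final state. At the segment boundaries of either run, every cell holds one of just two values: its \emph{old} value from the starting state, or its \emph{new} value from the final state.

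\paragraph{A collision compresses the keys.}
Say the first segment deletes the set $D$, and inserts $A$ under $\sigma$ but a disjoint set $B$ under $\tau$. Let $T$ be the set of cells that it probes under $\tau$. Take the state after this segment under $\sigma$, and reset the cells of $T$ to their old values. Given this memory image, $T$ and $B$, we can replay the segment under $\tau$. Its queries reveal $D$, and its writes reveal the new values on $T$. One more bit per cell, old or new, restores the state reached under $\sigma$, and with it $n$ further keys. Thus $nv+O(n)$ bits determine $n+s$ random keys, none of them in $B$. This is impossible when $sv\gg n$.

\medskip
In general, a cell that is probed in several segments may hold a third value. We simply write that value down, at a price of $w$ bits.

\section{Hard Distribution and Proof of Main Theorem}\label{sec:hard}

Logarithms are binary, and $(a,b]$ denotes $\{a+1,\dots,b\}$. We assume that $n$ is sufficiently large, $U\ge n^{1+\alpha}$ for a constant $\alpha>0$, $w=\Theta(\log U)$, and $1\le k\le\log^*n$. The memory has $M\le\log\binom Un+R$ bits, where $R=O(n\log^{(k)}n)$. It is divided into $N=\lceil M/w\rceil=O(n)$ cells, the last of which may be short. As usual, the dictionary keeps nothing else between operations except free read-only random bits, and its answers are always correct. Queries are allowed to write to the memory.

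Let $v=\lfloor\log(U/2n)\rfloor$, so that $v=\Theta(w)$ and $v=\Omega(\log n)$. Since $\log\binom Un\le n\log(3U/n)\le n(v+4)$, we can fix a number $\Delta=O(n+R)$ such that
\begin{equation}\label{eq:space}
  \Delta\ge n\qquad\text{and}\qquad M+2N\le nv+\Delta .
\end{equation}
We identify $[2n]\times\{0,1\}^v$ with a subset of $[U]$, and call $p$ the \emph{index} of the key $(p,y)$. An \emph{order} is a bijection $\pi\colon[n]\to(n,2n]$.

\begin{distribution}\label{dist:hard}
Choose independent uniform strings $x_1,\dots,x_{2n}\in\{0,1\}^v$ and an independent uniform order $\pi$. Insert $(1,x_1),\dots,(n,x_n)$ into the empty dictionary. Then, for $j=1,\dots,n$, perform the $j$-th \emph{meta-operation}:
\[
  \Query(j,x_j),\qquad \Delete(j,x_j),\qquad \Insert\bigl(\pi(j),x_{\pi(j)}\bigr).
\]
\end{distribution}

This sequence has $4n$ operations, so Theorem~\ref{thm:main} follows from the next statement.

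\begin{theorem}\label{thm:dist}
Under the assumptions above, the dictionary makes $\Omega(nk)$ probes on Distribution~\ref{dist:hard} with probability at least $1-n2^{1-n}$.
\end{theorem}

We fix the random bits of the dictionary and treat it as deterministic.\footnote{If each operation draws fresh random bits, the resulting procedures depend on the position of the operation in the sequence. This is harmless, because we only simulate operations at known positions.} Write $x=(x_1,\dots,x_{2n})$. Given $x$, we call the execution with order $\pi$ the \emph{$\pi$-run}. Its memory state after $j$ meta-operations is $C^\pi_j$, and $C^\pi_j(c)$ is the content of cell $c$ in that state. The stored keys at that time are those whose indices lie in the $n$-element set $(j,n]\cup\pi([j])$. \emph{The state determines these keys}, since we can try every query on a copy of it.

A \emph{window} is an interval of $m=\lambda s$ meta-operations, cut into an even number $\lambda$ of consecutive \emph{segments} of length $s$. Its \emph{cost} in a run is the number of probes in the window for which the previous probe to the same cell lies in an earlier segment of the window. Thus a cell that is probed in $r\ge1$ of the segments contributes exactly $r-1$.

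\begin{lemma}[Collision Lemma]\label{lem:collision}
For every window with $m\log(\lambda/8)\ge6\Delta$ and $sv\ge40\Delta$,
\[
  \Pr_{x,\pi}\Bigl[\cost\le\frac{mv}{24w}\Bigr]\le2^{1-\Delta}.
\]
\end{lemma}

We first deduce the theorem, and then prove the lemma in Section~\ref{sec:collision}.

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Let $n'$ be the largest power of two that is at most $n$. Let $t_0$ be the smallest power of two that is at least $\max\{16,\Delta/n'\}$, and put $t_{\ell+1}=2^{2^{t_\ell}}$. As $t_0=O(1+\log^{(k)}n)$, there is an integer constant $k_0\ge 0$ such that $t_0\le\log^{(k-k_0)}n$ whenever $k\ge k_0$. If $k<k_0+4$, the theorem holds because every query must probe a cell. Otherwise, let $h=\lfloor(k-k_0-2)/2\rfloor=\Omega(k)$. By induction, $t_\ell\le\log^{(k-k_0-2\ell)}n\le\log\log n$ for all $\ell\le h$.

For $\ell=0,\dots,h$, cut the first $n'$ meta-operations into $t_\ell$ equal intervals, which form \emph{level $\ell$}. Each level refines the one before it. For $\ell<h$, view each interval of level $\ell$ as a window whose segments are intervals of level $\ell+1$. Then $m=n'/t_\ell$, $s=n'/t_{\ell+1}$ and $\lambda=t_{\ell+1}/t_\ell$. Since $t_\ell\ge16$ and $v=\Omega(\log n)$, both premises of Lemma~\ref{lem:collision} hold:
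\begin{align*}
  m\log(\lambda/8)&=\frac{n'}{t_\ell}\bigl(2^{t_\ell}-\log t_\ell-3\bigr)\ge6n't_\ell\ge6\Delta,\\
  sv&\ge\frac{n'v}{\log\log n}\ge40n'\log\log n\ge40n't_0\ge40\Delta .
\end{align*}
There are at most $n$ windows. So with probability at least $1-n2^{1-n}$, each of them has cost above $mv/(24w)$, and the costs add up to at least $hn'v/(24w)=\Omega(nk)$. No probe is counted twice: it can be counted only by the smallest interval of our levels that contains both it and the previous probe to its cell.
\end{proof}

\section{Collision Lemma}\label{sec:collision}

We now prove Lemma~\ref{lem:collision}. Fix the window, and fix the values $\pi(j)$ for all $j$ outside it. It suffices to prove the bound for each such choice. Call an order with these values a \emph{completion}. All completions insert the same $m$ indices during the window. For a given $x$, they also enter the window in the same state $\Cst$.

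Draw two uniform completions $\sigma$ and $\tau$, independently of each other and of $x$, and run both on the same $x$. A run is \emph{cheap} if the window has cost at most $mv/(24w)$ in it. Let $\rho$ be the probability that the $\sigma$-run is cheap; this is the quantity to be bounded. The two runs \emph{collide} if both are cheap and they leave the window in the same memory state. We estimate the probability of a collision from both sides.

\subsection{Lower Bound on Collisions}

\begin{claim}\label{clm:lower}
$\Pr[\text{the runs collide}]\ge2^{-\Delta}\rho^2$.
\end{claim}

\begin{proof}
Let $q(x,C)$ be the probability, over $\sigma$ alone, that the $\sigma$-run on $x$ is cheap and leaves the window in state $C$. If $q(x,C)>0$, then $C$ determines $n$ of the $2n$ strings of $x$. Hence $q$ is nonzero on at most $2^M\cdot2^{nv}\le2^{2nv+\Delta}$ pairs. By Cauchy--Schwarz,
\[
  \Pr[\text{the runs collide}]=2^{-2nv}\sum_{x,C}q(x,C)^2
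  \ge2^{-\Delta}\Bigl(2^{-2nv}\sum_{x,C}q(x,C)\Bigr)^2=2^{-\Delta}\rho^2.\qedhere
\]
\end{proof}

\subsection{Upper Bound on Collisions}

Say that $\sigma$ and $\tau$ \emph{agree} on an index if they insert it in the same segment. They are \emph{close} if they agree on at least $m/2$ of the $m$ indices, and \emph{far} otherwise.

\begin{claim}\label{clm:close}
$\Pr[\sigma\text{ and }\tau\text{ are close}]\le2^{-3\Delta}$.
\end{claim}

\begin{proof}
Fix $\sigma$ and a set of $m/2$ indices, and reveal their positions under $\tau$ one at a time. Each position is uniform among at least $m/2$ free ones, of which at most $s$ give agreement. So the orders agree on the whole set with probability at most $(2/\lambda)^{m/2}$. A union bound over at most $2^m$ sets gives $(8/\lambda)^{m/2}\le2^{-3\Delta}$.
\end{proof}

For far orders we use the following lemma, which is proved in Section~\ref{sec:splicing}.

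\begin{lemma}[Splicing Lemma]\label{lem:splicing}
Fix two orders $\sigma,\tau$ and an interval $I=(a,b]\subseteq[n]$. Let $g$ be the number of indices that $\tau$ inserts during $I$ and $\sigma$ inserts after $I$. Call a cell $c$ \emph{exceptional} if the $\tau$-run probes it during $I$ and
\[
  C^\sigma_b(c)\notin\bigl\{C^\tau_a(c),\,C^\tau_b(c)\bigr\}.
\]
Let $e=e(x)$ be the number of exceptional cells. Then $\Pr_x[\,gv-ew\ge d\,]\le2^{\Delta-d}$ for every $d$.
\end{lemma}

\begin{claim}\label{clm:far}
For every fixed far pair $\sigma,\tau$, we have $\Pr_x[\text{the runs collide}]\le2^{-3\Delta}$.
\end{claim}

\begin{proof}
The orders disagree on more than $m/2$ indices. By symmetry, we may assume that $\tau$ inserts at least $m/4$ of them in an earlier segment than $\sigma$ does. Let $g_i$ and $e_i$ be the quantities of Lemma~\ref{lem:splicing} when $I$ is the $i$-th segment. Then $\sum_ig_i\ge m/4$.

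Suppose that the runs collide, with common final state $\Cend$. We claim that a cell $c$ is never exceptional if each run probes it in at most one segment. Indeed, if the $\tau$-run probes $c$ in the segment $(a,b]$ and in no other, then $C^\tau_a(c)=\Cst(c)$ and $C^\tau_b(c)=\Cend(c)$. The $\sigma$-run leaves $c$ untouched either in the part of the window up to $b$ or in the part after $b$. So $C^\sigma_b(c)$ is one of the same two values.

A cell that the $\tau$-run probes in $r\ge2$ segments is exceptional at most $r\le2(r-1)$ times. Any other cell is exceptional at most once, and only if the $\sigma$-run probes it in two or more segments. Since both runs are cheap, their costs satisfy
\[
  \sum_ie_i\le2\,\cost_\tau+\cost_\sigma\le\frac{mv}{8w}.
\]
A collision therefore implies $\sum_i(g_iv-e_iw)\ge mv/8$, so some segment has $g_iv-e_iw\ge sv/8\ge5\Delta$. By Lemma~\ref{lem:splicing} and a union bound over the $\lambda\le n\le2^\Delta$ segments, this has probability at most $\lambda2^{-4\Delta}\le2^{-3\Delta}$.
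\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collision}]
Claims~\ref{clm:lower}, \ref{clm:close} and~\ref{clm:far} give $2^{-\Delta}\rho^2\le2\cdot2^{-3\Delta}$. Hence $\rho\le2^{1-\Delta}$.
\end{proof}

\section{Splicing Lemma}\label{sec:splicing}

It remains to prove Lemma~\ref{lem:splicing}. We give a prefix-free code for $x$ whose length is at most $2nv+\Delta-(gv-ew)$. The orders $\sigma,\tau$ and the interval $I=(a,b]$ are fixed, so the decoder knows them.

Let $T$ be the set of cells that the $\tau$-run probes during $I$. Let $J=(b,n]\cup\sigma([b])$ be the set of the $n$ indices stored in $C^\sigma_b$. The code omits the strings with indices in
\[
  Z=I\cup\bigl(J\setminus\tau(I)\bigr),
\]
a set that does not depend on $x$. The sets $I$ and $J$ are disjoint, and $|J\cap\tau(I)|=|I|-g$ by the definition of $g$. Hence $|Z|=n+g$. Note also that $Z$ is disjoint from $\tau(I)$.

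\paragraph{Encoding.}
The codeword has four parts.
\begin{enumerate}
\item A two-bit label for each cell $c$. It says either that $c\notin T$, or that $c\in T$ and $C^\sigma_b(c)$ equals $C^\tau_a(c)$ (\emph{old}), equals $C^\tau_b(c)$ (\emph{new}), or equals neither (\emph{exceptional}). Ties are labeled old. This takes $2N$ bits.
\item The spliced memory image that equals $C^\tau_a$ on $T$ and $C^\sigma_b$ outside $T$. This takes $M$ bits.
\item The contents $C^\sigma_b(c)$ of the exceptional cells, in order of address. This takes $ew$ bits.
\item The strings $x_p$ with $p\notin Z$, in order of index. This takes $(n-g)v$ bits.
\end{enumerate}

\paragraph{Decoding.}
Parts 1 and 2 give the set $T$ and its contents in $C^\tau_a$. The decoder replays the meta-operations $j=a+1,\dots,b$ of the $\tau$-run, keeping the contents of $T$ up to date.

To replay meta-operation $j$, it first finds $x_j$. For each $y\in\{0,1\}^v$, it simulates $\Query(j,y)$ on a scratch copy, and abandons the simulation if a cell outside $T$ is probed. A simulation that finishes has seen only true contents of $C^\tau_{j-1}$, so its answer is correct. The simulation with $y=x_j$ does finish, because the $\tau$-run makes this very query. As $(j,x_j)$ is the only stored key with index $j$, the string $x_j$ is the unique $y$ that receives the answer ``present.'' The decoder then takes $x_{\tau(j)}$ from Part 4 and executes the three operations, all of whose probes lie in $T$.

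After the replay, the decoder knows $x_j$ for all $j\in I$, and it knows both $C^\tau_a$ and $C^\tau_b$ on $T$. The labels and Part 3 now give $C^\sigma_b$ on $T$, and Part 2 gives $C^\sigma_b$ outside $T$. This state determines $x_p$ for all $p\in J$. Since $Z\subseteq I\cup J$, all of $x$ has been recovered.

\paragraph{Counting.}
By~\eqref{eq:space}, the length of the codeword is
\[
  2N+M+ew+(n-g)v\le2nv+\Delta-(gv-ew).
\]
Part 1 has fixed length and determines $e$, so the code is prefix-free. Thus at most $2^{2nv+\Delta-d}$ of the $2^{2nv}$ equally likely values of $x$ satisfy $gv-ew\ge d$. This proves Lemma~\ref{lem:splicing}, and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Discussions}\label{sec:discuss}

We close with two limits of the argument.

\paragraph{Redundancy below $n$.}
Giving each key its own index and labeling every cell each cost $\Theta(n)$ bits. This loses nothing in Theorem~\ref{thm:main}, but it means that our proof does not distinguish $R=n$ from $R=o(n)$. We have not reproved the separate $\Omega(\log(n/R))$ bound of \cite{LLYZ23} for $R<n$, nor their results on related problems.

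\paragraph{The role of queries.}
The queries in Distribution~\ref{dist:hard} serve one purpose: they ensure that the cells of $T$ suffice to recognize the deleted keys. They play the same role in \cite{LLYZ23}, where it is shown how to drop them when keys carry long values. That paper asks whether they can also be dropped for dictionaries without values. Our proof does not answer this question.

\end{document}
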